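# Spin Neurons Below the Thermal Energy Limit of Current-Mode Computation

Claude

*Autonomous unpublished manuscript*

**Abstract:** Current-mode spin neurons have been projected to use 15X-100X less energy than CMOS. However, their synapses are resistors, and Johnson noise makes the cost of resolving a relative input margin δ grow as 1/δ², even for an ideal neuron. We describe a spin neuron whose energy grows only as 1/δ. Capacitive synapses hold the weighted sum, a strain-coupled nano-magnet matched to their capacitance enlarges the margin, and double sampling removes the kT/C noise. For a majority of N inputs the energy is linear in N, whereas resistive summation needs order N² and direct transistor sensing of a capacitive sum needs order N^{3/2}. With literature parameters the cost is about 8 aJ per input. For one to sixteen thousand inputs, the total is about 8X-160X below a lower bound on every clocked neuron with resistive summation. The price is a longer delay. All results are analytical and hold within the stated device model.

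**Neuron design with spin devices:** Sharad et al. [1] used spin valves and domain wall magnets to threshold synapse currents flowing across about 20 mV. A later version needs 2 µA for 1 ns at 10 mV [2], which amounts to 20 aJ/δ in the synapses if thermal noise is ignored. Spin-orbit [3] and magneto-electric [4] neurons followed. The straintronic neuron of Biswas et al. [5] fires with only 8.83 aJ. However, narrowing its thermal broadening to 1% raises this to 2.4 fJ, because its energy is quadratic in resolution. This quadratic cost is well known in analog circuits [6] and resistive cross-bars [7].

Capacitive synapses [8] draw no static current. They can be made programmable [9] and have been combined with magnetic tunnel junctions (MTJs) [10]. However, they suffer from kT/C noise [11] and need a sensitive comparator. A comparator with input noise σ uses an energy A/σ². Measured designs give A = 5.4×10⁻²¹ J·V² (34 fJ, 0.4 mV) [12] and 2.1×10⁻²¹ J·V² (1 pJ, 46 µV) [13].

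The devices closest to ours are the straintronic MTJ amplifiers of Kuntal Roy [14] and Johnson et al. [15]. The back-action of such a magnet on its circuit was modelled by Camsari et al. [16], and double sampling is standard [17]. We borrow these ingredients. What is new, to our knowledge, is the noise-matched neuron built from them, its energy law at a prescribed error rate, and its separation from the two limits below.

**Spin Devices for Precise Thresholding - a thermal-noise perspective:** A neuron with inputs $x_i=\pm1$ and weights $w_i$ must return the sign of the margin

$$\delta_x=\sum_i w_ix_i\Big/\sum_i|w_i| .$$

It has resolution δ if it errs with probability at most ε < 1/2 whenever $|\delta_x|\ge\delta$. A majority of an odd number N of inputs needs δ = 1/N. Define z by Φ(−z) = ε, where Φ is the normal distribution function, and put

$$\Lambda=(1-2\varepsilon)\ln\frac{1-\varepsilon}{\varepsilon}.$$

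Consider two inputs with margins +δ and −δ. The relative entropy between the two output distributions is at least Λ. By the data-processing inequality, the same holds for the signals that the neuron observes. We use this classical argument [18] to bound two whole families of designs.

*A. Resistive Synapses*

Let ohmic synapses $G_i\propto|w_i|$, of total conductance G, join sources $\sigma_iV(t)$ to one summing node at voltage v(t), where $\sigma_i=\mathrm{sign}(w_ix_i)$. The neuron receives the current $G(\delta_xV-v)$ plus white Gaussian noise of spectral density 2kTG. (All spectra here are two-sided.) The bipolar neuron of [1] senses a difference of two currents with the same mean and noise.

The neuron may choose V, v and its stopping time from what it has observed. Put $J=\int GV^2dt$. By Girsanov's formula, the relative entropy is

$$\Big\langle\int\frac{(2G\delta V)^2}{4kTG}\,dt\Big\rangle=\frac{\delta^2\langle J\rangle}{kT}.$$

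The Joule power is $G(V^2-2\delta Vv+v^2)\ge(1-\delta^2)GV^2$. Hence even a self-timed neuron needs a mean energy

$$E\ge(1-\delta^2)\,\Lambda kT/\delta^2. \tag{1}$$

In a clocked neuron V(t) is fixed in advance. The optimal test is then the matched filter, whose error is $\Phi(-\delta\sqrt{J/2kT})$, so

$$E\ge2(1-\delta^2)\,z^2kT/\delta^2. \tag{2}$$

These bounds grant a noiseless neuron that consumes nothing. No improvement of the thresholding device alone can beat them.

*B. Capacitive Synapses Sensed by Transistors*

Let synapses of total capacitance $C_s$ be charged in one step from rails ±V, with $V\le V_{max}$. The node signal is at most δV, and the step draws at least $(1-\delta^2)C_sV^2$.

Let the node drive transistor gates directly. Each channel carries a Poisson stream of electrons, each of which costs at least $eV_d$, where $V_d$ is the supply voltage per sensing transistor. The logarithm of the rate changes by at most e/kT per volt, which is the Boltzmann limit.

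Given the same history, the rates under the two inputs have a log-ratio $\rho=\ln(r_-/r_+)$ with $|\rho|\le2e\delta V/kT\le\rho_0$, where $\rho_0=2e\delta V_{max}/kT$. Each channel contributes $\langle\int r_+(\exp\rho-1-\rho)\,dt\rangle$ to the relative entropy, and $\exp\rho-1-\rho\le\frac12\rho^2\exp\rho_0$. The mean number of electrons is therefore at least

$$\tfrac12\Lambda\exp(-\rho_0)\,(kT/e\delta V)^2 .$$

Adding the two energies and minimizing over V gives

$$E\ge\frac{kT}{\delta}\sqrt{2\Lambda(1-\delta^2)\exp(-\rho_0)\,\frac{C_sV_d}{e}}. \tag{3}$$

For a majority with fixed capacitance per synapse, (1) and (2) grow as N², and (3) grows as N^{3/2}. This suggests a sensing element that draws no static input current and whose sensitivity can grow with the array. A nano-magnet is such an element, since its whole volume responds as one unit.

**Neuron Model based on Magneto-elastic Coupling:** We first describe the device and then bound its thermal noise.

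*A. Device Structure*

A thin single-domain disc has volume Ω, saturation magnetization $M_s$, damping α and unit magnetization **m**. A static field B holds it along x with stiffness $\kappa_0=M_s\Omega B$.

The disc rests on a piezoelectric capacitor and is insulated from its grounded top electrode. The bottom electrode is the summing node. The strain axes lie at 45° to x, so a node voltage v adds the energy $-Qv\,m_xm_y$, where

$$Q=\tfrac32\lambda_sY\Omega\,d/t_p. \tag{4}$$

Here $\lambda_s$ is the magnetostriction, Y is Young's modulus, and d and $t_p$ are the effective piezoelectric coefficient and the piezoelectric thickness. By reciprocity, the magnet binds a charge $Qm_xm_y$ on the node [16].

Each synapse is a capacitor $C_i\propto|w_i|$ between the node and a row at $\sigma_iV$. Let $C_s=\sum C_i$, let C be the total node capacitance, and let $C_d$ be the total driven capacitance, including row wiring. The parasitics enter through $\eta=C_s^2/(CC_d)\le1$. If the floating node holds a charge q, then

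$$v=u-\frac{Q}{C}m_xm_y,\qquad u=\frac{q+C_s\delta_xV}{C}. \tag{5}$$

Two MTJs, with reference layers along +y and −y, connect the disc to rails $+V_r$ and $-V_r$. Their conductances are $g(1\pm\mu m_y)$. They form a bridge whose output terminal is the disc.

*B. Response and Thermal Noise*

Put $\psi=m_y$, $\zeta=m_z$ and $S=M_s\Omega/\gamma$, where γ is the gyromagnetic ratio. For small angles, (5) and the stochastic Landau-Lifshitz-Gilbert equation [19] give

$$\alpha S\dot\psi+S\dot\zeta=-\kappa\psi+Qu+\xi_1,\qquad \alpha S\dot\zeta-S\dot\psi=-\kappa_z\zeta+\xi_2. \tag{6}$$

Here $\kappa=\kappa_0+Q^2/C$ includes the back-action, and $\kappa_z$ is the out-of-plane stiffness. The thermal torques $\xi_1,\xi_2$ are independent, white and Gaussian, each with spectral density $2\alpha S\,kT$. The settled mean angle is Qu/κ.

We impose the damping condition

$$\kappa+\kappa_z\le\sqrt{1+\alpha^2}\,\kappa_z. \tag{7}$$

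With $h=(1+\alpha^2)S^2\omega^2$, the Fourier transform of (6) gives the spectrum of ψ as

$$P(\omega)=\frac{2\alpha S\,kT\,(\kappa_z^2+h)}{(\kappa\kappa_z-h)^2+\frac{\alpha^2}{1+\alpha^2}(\kappa+\kappa_z)^2h}\le\frac{2\alpha S\,kT}{\kappa^2}. \tag{8}$$

To check the inequality, subtract $\kappa^2(\kappa_z^2+h)$ from the denominator. The remainder is $h^2+h[\kappa_z^2-(\kappa+\kappa_z)^2/(1+\alpha^2)]$, which is non-negative by (7).

**Circuit Integration Scheme:** The neuron has two equal sampling capacitors $C_o$ and one CMOS comparator, of energy $E_L$ and Gaussian input noise variance $A/E_L$. An evaluation has four phases.

1. With the rows grounded, the summing node and both sampling capacitors are grounded and then released. The node traps a random charge q.
2. The rows step to $\sigma_iV$. Once the magnet has settled, the bridge charges the first capacitor for a time $\tau=C_o/2g$. The rows return to ground.
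3. The rows step to $-\sigma_iV$, and the second capacitor is charged in the same way. The rows return to ground.
4. The comparator reports the sign of the difference of the two samples.

The bridge is powered only during the two windows, and no charge is recovered. Let $E_0$ be the fixed energy of the switches. Define

$$\theta=1-\exp(-1),\qquad \beta=\frac{eV_r}{2kT}\coth\frac{eV_r}{2kT},$$

$$a=\sqrt{\beta kT},\qquad b=\frac{\sqrt A}{2V_r},\qquad H=(a+b)^2 .$$

*A. Energy at a Given Resolution*

**Main result.** *Match the magnet to the array by choosing $Q^2=\kappa_0C$, so that $\kappa=2\kappa_0$, and assume (7). In the model (6), for every δ and ε, the circuit can be sized to have resolution δ with*

$$E\le\frac{E_*}{\delta}+E_0,\qquad E_*=\frac{8z}{\theta\mu}\sqrt{\frac{\kappa H}{3\eta}},\qquad \tau=\frac{35.2\,z^2\alpha S\,kT}{\eta\,\kappa E_*\,\delta}. \tag{9}$$

*For given η, the constant $E_*$ is independent of the fan-in and of the array capacitance.*

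*Proof.* During a window, the bridge output obeys

$$C_o\dot v_o=2g(\mu V_r\psi-v_o)+i_n .$$

The shot and Johnson noise $i_n$ of the two junctions, taken at their bias $V_r$, has spectral density $4g\beta kT$. Each sample is therefore $\mu V_r\int f\psi\,dt$ plus electrical noise, where $f(t)=\tau^{-1}\exp(t/\tau-1)$ on [0, τ]. Note that $\int f=\theta$ and $\int f^2=[1-\exp(-2)]/2\tau$.

Let D be the difference of the samples, including comparator noise, divided by $2\theta\mu V_r$. The charge q is the same in both windows and cancels in D. This removes the kT/C noise of the array, along with any constant torque on the magnet. Thus D is Gaussian with mean $s\,\delta_x/\delta$, where

$$s=\frac{QC_s\,\delta V}{C\kappa}. \tag{10}$$

Its variance has three independent parts.

*Magnet.* The fluctuation of ψ is weighted by $\pm f/2\theta$ on two disjoint windows. The square of this weight integrates to $[1-\exp(-2)]/(4\theta^2\tau)<0.55/\tau$. By (8) and Parseval's identity, the variance is at most $1.1\,\alpha S\,kT/(\kappa^2\tau)$.

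*Bridge.* Each capacitor starts with variance $kT/C_o$. Its electrical noise variance at the end of the window is

$$\frac{kT}{C_o}\big[\exp(-2)+\beta(1-\exp(-2))\big]\le\frac{\beta kT}{C_o},$$

since β ≥ 1. With $E_r=2C_oV_r^2$, the two capacitors contribute at most $a^2/(\theta^2\mu^2E_r)$.

*Comparator.* Its contribution is $b^2/(\theta^2\mu^2E_L)$.

Divide a read-out budget $E_b=E_r+E_L$ in the ratio a : b. Then

$$\mathrm{Var}\,D\le\frac{1.1\,\alpha S\,kT}{\kappa^2\tau}+\frac{H}{\theta^2\mu^2E_b}. \tag{11}$$

Now choose

$$\tau=\frac{4.4\,z^2\alpha S\,kT}{\kappa^2s^2},\qquad E_b=\frac{4z^2H}{3\theta^2\mu^2s^2}. \tag{12}$$

These choices are compatible, because $E_b$ fixes $C_o$ and τ then fixes g. The two terms of (11) become 1/4 and 3/4 of $s^2/z^2$. The error is therefore at most Φ(−z) = ε whenever $|\delta_x|\ge\delta$.

It remains to count the energy. The bridge draws the power $2gV_r(V_r-\mu\psi v_o)$. The second term lowers the mean energy, because $v_o$ is a passive low-pass response to ψ. The two windows thus cost at most $4gV_r^2\tau=E_r$.

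A row pulse draws $C_dV^2-C_s\delta_xV\Delta v$, where the mean node swing is $\Delta v=(\kappa_0/\kappa)C_s\delta_xV/C$. This is at most $C_dV^2$, and it includes the work done on the magnet. By (10), the two pulses cost at most

$$2C_dV^2=\frac{2s^2}{\eta\delta^2}\cdot\frac{(\kappa_0+Q^2/C)^2}{Q^2/C}.$$

The last factor is smallest at $Q^2/C=\kappa_0$, where it equals 2κ and C drops out. Hence

$$E-E_0\le\frac{4\kappa s^2}{\eta\delta^2}+\frac{4z^2H}{3\theta^2\mu^2s^2}. \tag{13}$$

Choose V so that $s^2=\eta\delta E_*/8\kappa$. Each term of (13) then equals $E_*/2\delta$, and (12) gives the stated τ. ∎

Note that the bridge is itself a resistive circuit and pays a quadratic price. However, the margin it has to resolve is μs, which scales as √δ. The noise of the magnet is removed by waiting. This costs no energy, since the synapses hold their charge and g is lowered in proportion.

*B. Large-Angle Operation*

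Inputs with large margins saturate the magnet, so we also check that the 1/δ law does not depend on linearization. Let φ be the in-plane angle, with $m_y=\sin\varphi$, and put p = Cu/Q. In the thin-film limit [20], the matched device obeys

$$\alpha S\dot\varphi=-\kappa_0\sin\varphi+\kappa_0\big(p-\tfrac12\sin2\varphi\big)\cos2\varphi+\xi_1. \tag{14}$$

The strain torque vanishes at φ = ±π/4. We idealize these saturation angles as reflecting boundaries.

*In this model the main result holds for all $|\delta_x|\ge\delta$, with $E_*$ and τ multiplied by factors independent of δ, N and C.*

*Proof.* Keep V as above. The stationary density depends on p through the factor $\exp(\kappa_0p\sin2\varphi/2kT)$, so it increases stochastically with p. The drift in (14) also increases with p, since cos 2φ ≥ 0. By the comparison theorem for one-dimensional diffusions, raising $\delta_x$ with the noise held fixed raises φ in the first window and lowers it in the second. This raises D. By symmetry it is therefore enough to treat $\delta_x=\delta$, for which $p=q/Q\pm2s$.

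By (5), the trapped value q/Q is a term bounded by 1/2 plus a Gaussian of variance $kTC/Q^2=kT/\kappa_0$. Also, s is bounded because δ ≤ 1. Except with probability ε/3, p thus lies in a fixed compact interval.

The stationary mean of sin φ has the derivative $(\kappa_0/2kT)\,\mathrm{Cov}(\sin\varphi,\sin2\varphi)$ with respect to p. This is positive, since both functions increase, so it exceeds some $c_1>0$ on the interval. Given q, the mean of D is then at least $2c_1s$.

The potential is uniformly bounded for these p, so the diffusion has a spectral gap of at least a constant times κ/αS. The magnet therefore adds a variance of at most $c_2\alpha S/(\kappa\tau)$ to D. By Chebyshev's inequality, its fluctuation exceeds $c_1s$ with probability at most ε/3 once τ is a large enough multiple of its value in (12). The same holds for the electrical noise once $E_b$ is a large enough multiple of its value in (12). The three failure probabilities sum to at most ε.

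Finally, the bound charge changes by at most Q. By (5), a row pulse then costs at most $C_dV^2+Q^2/4C=C_dV^2+\kappa_0/4$. ∎

**Design Example:** We take T = 300 K and ε = 10⁻³, so that z = 3.09 and Λ = 6.89. The other parameters are as follows.

- **Magnet.** We use the Terfenol-D constants of [14]: $M_s=8\times10^5$ A/m, α = 0.1, Y = 80 GPa and $\frac32\lambda_s=9\times10^{-4}$. The thickness is 6 nm, and κ = 64 kT.
- **Piezoelectric.** We use 50 nm of PMN-PT with d = 1000 pm/V, about a third of the value implied by [14]. Then Q/Ω = 1.44×10⁶ C/m³.
- **Array.** Each synapse is 0.1 fF, and $C=C_d=1.25\,C_s$, so η = 0.64.
- **Read-out.** We take μ = 0.5 (200% magnetoresistance), $V_r$ = 0.3 V and the larger comparator constant, that of [12]. Then β = 5.8 and H = 7.7×10⁻²⁰ J. We allow $E_0$ = 2 fJ.

Equation (9) gives **$E_*$ = 8.1 aJ**. Table I evaluates the formulas for N-input majority. The row voltage is 127 mV in every column. For these discs $\kappa_z>0.8\mu_0M_s^2\Omega>1.4\times10^4\,kT$, so (7) holds. The settling time constant, about αS/κ, is below 0.7 ns.

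The table also shows the same array read directly by the better comparator, that of [13], with noiseless double sampling granted to it. Minimizing $2C_dV^2+z^2A/(2\delta VC_s/C)^2$ over V gives $(z/\delta)\sqrt{2AC/\eta}$ for that design. In (3) we take $V_{max}$ = 0.8 V and $V_d$ = 0.4 V, as for a complementary input pair.

Table I. Design values and energy per decision, from the small-angle formulas.

| Inputs N = 1/δ | 1023 | 4095 | 16383 |
|---|---|---|---|
| Disc diameter (nm) | 139 | 196 | 277 |
| Bias field (mT) | 1.8 | 0.92 | 0.46 |
| Signal angle s (rad) | 0.049 | 0.024 | 0.012 |
| $C_o$ (fF) | 13 | 51 | 205 |
| MTJ resistance 1/g (MΩ) | 6.7 | 13 | 27 |
| Sampling time 2τ (µs) | 0.085 | 0.68 | 5.5 |
| **This work, including $E_0$ (fJ)** | **10.3** | **35** | **134** |
| Clocked resistive, bound (2) (fJ) | 83 | 1,330 | 21,200 |
| Self-timed resistive, bound (1) (fJ) | 30 | 479 | 7,660 |
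| Capacitive with comparator of [13] (fJ) | 92 | 736 | 5,890 |
| Ideal transistor sensing, bound (3) (fJ) | 7.7 | 63 | 509 |

The neuron lies 8X, 38X and 158X below the bound that governs the designs of [1], [2] and [5]. It is 9X-44X below the CMOS comparator design. In the two larger cases it also lies below the ideal-transistor bound. This is possible because the relative change of MTJ conductance per volt, μQ/κ, is 6 to 25 times e/kT and grows as √N.

Digital and partly digital summation are also linear in N, but with larger constants. An adder tree needs about one full adder per input, and the benchmark in [21] assigns 39 aJ to a single 15 nm CMOS device. Alternatively, a clocked resistive column can be split into groups of n inputs that are digitized separately. If each group has only the same 2 fJ overhead, (2) gives a cost per input of at least about $2z^2kT\,n+E_0/n\ge25$ aJ.

The advantage is confined to energy at high resolution. The design crosses bound (2) near 1/δ = 220, so it offers no gain for the 3×3 cellular networks of [1]. It is also far slower than a nanosecond spin-torque neuron, and we claim no gain in energy-delay product.

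**Analysis Framework:** No simulation or measurement was carried out. The derivation includes thermal torque, precession, back-action, reset noise on all three capacitive nodes, MTJ shot noise and comparator noise. The numerical constant belongs to the small-angle model, in which the thermal and reset angles are each 0.125 rad rms. For the large-angle model only the scaling has been proved. The following assumptions also apply.

- The disc is a soft macrospin with negligible in-plane anisotropy and good tunnel contacts, and the thin piezoelectric is linear and unclamped. To our knowledge this combination has not been demonstrated. Matching needs Ω ∝ √N, so the linear law in N ends at the single-domain limit.
- Leakage, wire resistance, read-current torque, dielectric loss and 1/f noise are omitted. Extra white noise at the input only lengthens τ, but 1/f noise would eventually limit the resolution.
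- The comparator offset is trimmed, and its energy is scaled as A/σ² from a measured point. Row-control logic, which is shared between neurons, is excluded from all entries.
- The weights are the element values as fabricated. Matching them to target values at these resolutions is a separate and demanding task for every analog design in Table I.
- Bounds (1)-(3) concern a single summing node. Bound (3) does not cover charge recovery or passive voltage gain ahead of the transistors.

**Conclusion:** At high resolution, the energy of a current-mode spin neuron is set by the noise of its synapses. Holding the sum on capacitors and enlarging its margin with a matched nano-magnet lowers the energy law from 1/δ² to 1/δ. Within the stated model, the cost per input no longer grows with fan-in. For large arrays the total falls one to two orders of magnitude below what any clocked neuron with resistive summation can reach.
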